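\documentclass[aps,amsmath,amssymb]{revtex4}

\begin{document}

\title{Accelerated Kerr-Schild Metrics with Source-Free Electromagnetic Fields in $D$-Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all electrically charged accelerated Kerr-Schild metrics with null dust and a cosmological constant in every dimension $D\ge 3$, for any Lovelock gravity and any one-invariant electrodynamics with an analytic, increasing constitutive law. The electric current of these solutions is in general spacelike. We prove that it can vanish around an accelerated charge only in conformal electrodynamics and in a one-parameter deformation of it. In the deformed theory the field equations reduce to a fast diffusion equation on the sphere, and we give an explicit solution of it for an arbitrary world line. When the deformation bounds the field strength, this solution attracts all the others and the dust density can be kept non-negative.
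\end{abstract}

\maketitle

\section{\label{intro} Introduction}

The light cones of a timelike curve $C$ in Minkowski space-time carry a family of Kerr-Schild metrics which contains the photon rocket \cite{kin} and its charged version \cite{bv}. G\"urses and Sar{\i}o\u{g}lu obtained such solutions for the Einstein-Maxwell-null dust equations in $D$ dimensions \cite{gur1} and for the Einstein-Born-Infeld-null dust equations in four dimensions \cite{gur2}. In \cite{gur3} they included a cosmological constant and allowed the mass to depend on the angles even when $C$ is straight. In these works the form of the vector potential is assumed, the charge depends only on the retarded time, and no condition is imposed on the electric current.

These metrics belong to the Robinson-Trautman class, where most of the later progress was made. The higher dimensional pure radiation solutions are given in \cite{po,pod}. Aligned Maxwell fields in this class cannot radiate for $D>4$ \cite{opz}, while those of conformal electrodynamics \cite{hm} can \cite{ko}. In four dimensions Tahamtan singled out one nonlinear Lagrangian, now called RegMax, which admits radiating solutions \cite{tah,tfs}, and this theory also has a C-metric \cite{hale}. Kubiz\v{n}\'ak, Sv\'{\i}tek and Tahamtan extended it to all $D$ by prescribing its static potential. They called the result regularized conformal electrodynamics and found its C-metric in $D=3$ \cite{kst}. Vaidya-type solutions of higher curvature gravity with nonlinear electrodynamics are studied in \cite{fyz}.

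In this work we first find the general charged solution, for Lovelock gravity and a general electrodynamics, without an ansatz for the Kerr-Schild function or the potential (Proposition 3). We then determine all theories and all solutions for which the current is non-spacelike (Proposition 4) or zero (Proposition 5). The conformal and regularized conformal theories, with either sign of the deformation parameter, turn out to be the only ones in which the charge can accelerate without a surrounding current. For the regularized theory we give the counterpart of the Li\'enard-Wiechert field for an arbitrary curve (Proposition 6). We also construct an infinite dimensional family of global solutions with non-negative dust density (Proposition 7).

We use the coordinates of Newman and Unti \cite{nu,pod} and write $D=n+2$, $n\ge1$. Let $z(u)$ be the curve $C$, where $u$ is the proper time, and let $v=\dot z$. A point on the future light cone of $z(u)$ is $x=z(u)+rk$, where
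\[
k=\ell/P,\qquad \ell=(1,y),\qquad y\in S^n,\qquad P=-v\cdot\ell .
\]
A dot and a prime denote the partial derivatives with respect to $u$ and $r$ in the coordinates $(u,r,y)$. Define $a=\dot P/P=-\dot v\cdot k$ and $h=P^{-2}\,dy\cdot dy$. Then $\dot k=-ak$ and $\dot h=-2ah$. The metric $h$ is that of the unit sphere swept by $\hat k=k-v$ in the rest space of $v$. The symbols $\nabla$, ${\rm div}$, $\Delta$ and the norms of angular tensors refer to $h$, and $\hat d$ is the exterior derivative on the sphere.

For any vector $b(u)$ the function $w=-b\cdot k$ is a constant plus a first spherical harmonic. Hence
\begin{equation}
\Delta w=-n(w+b\cdot v),\qquad |\nabla w|^2=b\cdot b-w^2-2w\,b\cdot v,\qquad \dot w+aw=-\dot b\cdot k . \label{kin}
\end{equation}
In particular $\Delta a=-na$, $|\nabla a|^2=|\dot v|^2-a^2$ and $\dot a=-\ddot v\cdot k-a^2$.

With $\lambda=du$, the accelerated Kerr-Schild metric $g_{\mu\nu}=\eta_{\mu\nu}-2V\lambda_\mu\lambda_\nu$ reads
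\begin{equation}
g=-f\,du^2-2\,du\,dr+r^2h,\qquad f=1-2ra+2V,\qquad 2V\equiv-r^2\psi . \label{met}
\end{equation}
Here $\psi(u,r,y)$ is arbitrary. All fields are smooth on a domain $I\times(r_1,r_2)\times S^n$, where $I$ is an interval and $0\le r_1<r_2\le\infty$.

The gravitational side of the field equations is the divergence-free tensor \cite{lov}
\[
{\cal E}^\mu{}_\nu=-\sum_{0\le 2s\le n+1}\frac{\zeta_s}{2^{s+1}}\,
\delta^{\mu\,\mu_1\cdots\mu_{2s}}_{\nu\,\nu_1\cdots\nu_{2s}}\,
R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2s-1}\nu_{2s}}{}_{\mu_{2s-1}\mu_{2s}},
\]
with $\zeta_0=-2\Lambda$ and $\zeta_1=1$. Its Wheeler polynomial \cite{whe} is
\begin{equation}
W(\psi)=\frac12\sum_s\frac{n!\,\zeta_s}{(n+1-2s)!}\,\psi^s=-\frac{\Lambda}{n+1}+\frac n2\,\psi+\cdots .
\end{equation}
Einstein's theory corresponds to the first two terms. In spherical symmetry the substitution $\psi\to W(\psi)$ is known to linearize the equations \cite{whe,fro}. We need the same fact for a function $\psi$ with no symmetry.

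{\bf Proposition 1}. Let $m=r^{n+1}W(\psi)$. For the metric (\ref{met}) one has
\begin{equation}
{\cal E}=\varepsilon\,(f\,du^2+2\,du\,dr)+p\,r^2h+2S_i\,du\,dy^i+\tau\,du^2, \label{form}
\end{equation}
where
\begin{eqnarray}
&&r^n\varepsilon=m',\qquad n\,r^{n-1}p=-m'',\qquad n\,r^nS=\nabla(m-rm'), \label{E1}\\
&&r^n\tau=-\dot m+a\,[(n+1)m-rm']-\frac{\Delta m}{nr}. \label{E2}
\end{eqnarray}

{\bf Proof}. Let $\hat\theta^i$ be $P^{-1}$ times a local orthonormal coframe of $dy\cdot dy$, and let $\hat\omega^i{}_j$ be its connection forms at fixed $u$. Take $\theta^0=dr+\frac12f\,du$, $\theta^1=du$ and $\theta^i=r\hat\theta^i$, $i=2,\dots,n+1$, so that $g=-2\theta^0\theta^1+\theta^i\theta^i$. The connection forms are
\[
\omega^0{}_0=-\omega^1{}_1=\frac{f'}{2}du,\quad
\omega^i{}_0=\omega^1{}_i=\hat\theta^i,\quad
\omega^i{}_1=\omega^0{}_i=-\frac{1+2V}{2}\hat\theta^i+\frac{f_i}{2r}du,\quad
\omega^i{}_j=\hat\omega^i{}_j,
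\]
where $\hat df=f_i\hat\theta^i$. The curvature vanishes for $V=0$, so only the terms containing $V$ survive in the curvature forms:
\begin{eqnarray*}
\Omega^{ij}&=&\psi\,\theta^i\wedge\theta^j+r^{-2}\,\theta^1\wedge(V_i\theta^j-V_j\theta^i),\\
\Omega^{i1}&=&-(V'/r)\,\theta^i\wedge\theta^1,\\
\Omega^{01}&=&-V''\,\theta^0\wedge\theta^1-(V_i/r)'\,\theta^i\wedge\theta^1 .
\end{eqnarray*}
By the pair symmetry these give every component of the Riemann tensor except $R_{i1j1}$.

The boost weight of a component with lower indices is the number of indices $0$ minus the number of indices $1$. All curvature components of positive weight vanish. Thus ${\cal E}_{rr}={\cal E}_{ri}=0$, and the weight zero part of ${\cal E}$ depends only on the weight zero part of the curvature. The latter is diagonal, with sectional curvatures $\psi$ on the planes $ij$, $-V'/r=\psi+r\psi'/2$ on the planes $0i$ and $1i$, and $-V''$ on the plane $01$. It is invariant under rotations of the $\theta^i$, so ${\cal E}$ has the form (\ref{form}).

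For a diagonal curvature the term of order $s$ in $\varepsilon=-{\cal E}^0{}_0$ is $\zeta_s/2$ times a sum over the ordered lists of $2s$ distinct indices other than $0$. Each list contributes the product of the sectional curvatures of its $s$ consecutive pairs. Separating the lists which contain the index $1$, we find that the sum is
\[
\frac{n!}{(n+1-2s)!}\left[(n+1-2s)\psi^s+2s\,\psi^{s-1}\Big(\psi+\frac{r\psi'}{2}\Big)\right]
=\frac{n!}{(n+1-2s)!}\,\frac{(r^{n+1}\psi^s)'}{r^n}.
\]
This proves $r^n\varepsilon=m'$.

The other components follow from the Bianchi identity (compare Appendix A of \cite{ko}). For a tensor of the form (\ref{form}) the $r$, $i$ and $u$ components of ${\cal E}^\mu{}_{\nu;\mu}=0$ are
\[
(r^n\varepsilon)'=-n\,r^{n-1}p,\qquad (r^nS)'=r^n\nabla p,\qquad
(r^n\tau)'=r^n[-\dot\varepsilon+na(\varepsilon+p)]+r^{n-2}\,{\rm div}\,S .
\]
The first equation gives $p$. The second shows that $n\,r^nS-\nabla(m-rm')$ is independent of $r$ for every smooth $\psi$. This expression is local in $\psi$, and it vanishes on any open set where $\psi=0$. Multiply $\psi$ by a cut-off function of $r$ which is one near a given radius and zero near another. It follows that the expression vanishes at the given radius. The third equation then shows that the difference of the two sides of (\ref{E2}) is independent of $r$, and the same argument shows that it is zero. $\Box$

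We consider electric fields, that is, fields for which $E^2\equiv-\frac12F_{\mu\nu}F^{\mu\nu}$ is positive. The Lagrangian $L(E)$ is real analytic on an interval $0<E<E_{\max}\le\infty$ containing the values of $E$. We assume that $L$ and $\Pi\equiv dL/dE$ tend to zero as $E\to0$, and that $d\Pi/dE>0$. Then $E$ is a function of $\Pi$, and we put
\[
\chi=\Pi/E>0,\qquad {\cal U}(\Pi)=E\Pi-L=\int_0^\Pi E\,d\Pi .
\]
Maxwell's theory has $E=\Pi$, and the Born-Infeld theory has $E=\Pi\,(1+\Pi^2/b_0^2)^{-1/2}$. With the gravitational constant set to one, the field equations are
\begin{equation}
{\cal E}_{\mu\nu}=\chi F_{\mu\sigma}F_\nu{}^\sigma+Lg_{\mu\nu}+\rho\,\lambda_\mu\lambda_\nu,\qquad dF=0,\qquad (\chi F^{\mu\nu})_{;\nu}=J^\mu . \label{fe}
\end{equation}
The last equation defines the current. For $D=4$ we assume that there is no radial magnetic field, $F_{ij}=0$. In the other dimensions this is a consequence of (\ref{fe}).

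{\bf Proposition 2}. Up to the sign of $F$, the first two equations in (\ref{fe}) hold if and only if $F=(E\,dr+\xi)\wedge du$, where $\xi=\xi_i\,dy^i$, and
\begin{eqnarray}
&&\xi'=\nabla E,\qquad \hat d\xi=0, \label{r1}\\
&&m'=r^n{\cal U},\qquad m''=-n\,r^{n-1}L,\qquad \nabla(m-rm')=n\,r^n\Pi\,\xi, \label{r2}\\
&&r^n\rho=-\dot m+a\,[(n+1)m-rm']-\frac{\Delta m}{nr}-r^{n-2}\chi|\xi|^2 . \label{r3}
\end{eqnarray}

{\bf Proof}. The $rr$ equation is $\chi h^{ij}F_{ri}F_{rj}=0$, so $F_{ri}=0$. Let $B$ be the closed two-form induced by $F$ on a sphere of constant $u$ and $r$. The $ij$ equations say that $B_{ik}B_j{}^k$ is proportional to $h_{ij}$. Thus at each point $B$ is either zero or non-degenerate. For odd $n$ this gives $B=0$.

Let $n\ge4$ be even, and let $O$ be the open set where the top form $B^{n/2}$ is positive. Since $B$ vanishes on the boundary of $O$, the form $B_+$ which equals $B$ on $O$ and zero elsewhere is Lipschitz continuous. Its derivative vanishes almost everywhere outside $O$, so $B_+$ is weakly closed. The form $B$ is exact because $H^2(S^n)=0$, and therefore $B^{n/2-1}$ is exact. Hence
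\[
\int_OB^{n/2}=\int_{S^n}B_+\wedge B^{n/2-1}=0,
\]
and $O$ is empty. The same holds for the opposite orientation, so $B=0$.

It follows that $F$ has the stated form, and $dF=0$ becomes (\ref{r1}). The electromagnetic stress tensor then has the form (\ref{form}) with $\varepsilon={\cal U}$, $p=L$, $S=\Pi\xi$ and $\tau=\chi|\xi|^2/r^2$. Proposition 1 gives (\ref{r2}) and (\ref{r3}). $\Box$

\section{\label{sect2} The General Null-Dust Solution in $D$-Dimensions with a Cosmological Constant}

In this section we impose no condition on the current. The equations of Proposition 2 can then be integrated completely.

{\bf Proposition 3}. Fix $r_*\in(r_1,r_2)$. The solutions of (\ref{fe}) are given by two functions $Q(u,y)>0$ and $N(u,y)$ such that $Q/r^n$ lies in the range of $\Pi$ and
\begin{equation}
\hat dQ\wedge\hat dN=0 . \label{con}
\end{equation}
The function $\psi$ is any smooth root of
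\begin{equation}
r^{n+1}W(\psi)=m=N+\int_{r_*}^rt^n\,{\cal U}(Q/t^n)\,dt , \label{gen}
\end{equation}
the electromagnetic field is given by
\begin{equation}
\Pi=\frac{Q}{r^n},\qquad \xi=\frac{\nabla(m-rm')}{nQ}, \label{xi}
\end{equation}
and $\rho$ is given by (\ref{r3}). In terms of $Z=Q\xi/(r^2E)$ the current is
\begin{equation}
J^u=0,\qquad r^nJ^i=-(Z^i)',\qquad r^nJ^r=j\equiv-\dot Q+naQ+{\rm div}\,Z . \label{cur}
\end{equation}

{\bf Proof}. We have $d{\cal U}=E\,d\Pi$ and ${\cal U}+L=E\Pi$. Given the first equation in (\ref{r2}), the second is therefore equivalent to $E\,(r^n\Pi)'=0$. Thus (\ref{r2}) is equivalent to (\ref{gen}) and (\ref{xi}). Next,
\[
\xi'=-\frac{r\nabla m''}{nQ}=\frac{r^n\nabla L}{Q}=\nabla E,\qquad
\hat d\xi=-\frac{\hat dQ\wedge\hat dN}{nQ^2}.
\]
The second equality holds because $m-rm'-N$ depends on the angles only through $Q$. Hence (\ref{r1}) reduces to (\ref{con}). Finally $F^{ur}=E$, $F^{ri}=\xi^i/r^2$, $F^{ui}=F^{ij}=0$, $\sqrt{-g}=r^n\sqrt h$ and $r^{n-2}\chi\xi=Z$. These give (\ref{cur}). $\Box$

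{\bf Remark 1}. For the Einstein-Maxwell theory with $D\ge4$ we may take $r_*=\infty$. Then $F=dH\wedge du$ with
\[
V=\frac{Q^2}{2n(n-1)r^{2n-2}}-\frac{N}{n\,r^{n-1}}-\frac{\Lambda r^2}{n(n+1)},\qquad
H=c-\frac{Q}{(n-1)r^{n-1}},\qquad \nabla N=nQ\nabla c .
\]
The choice $Q=Q(u)$ gives $N=M(u)+nQc$. This is the charged solution of Proposition 3 in \cite{gur3} for a timelike curve, where $R=-r$ and $\Lambda$ has the opposite sign. The three dimensional and the Born-Infeld solutions of \cite{gur3} are also cases of (\ref{gen}) with $Q=Q(u)$. These do not exhaust the solutions even in those theories, since (\ref{con}) allows the charge to depend on the angles.

\section{\label{sect3} Null-Dust Solutions with a Non-Spacelike Current}

A current carried by the null dust must be parallel to $\lambda^\mu$. By (\ref{cur}) we have
\begin{equation}
J_\mu J^\mu=r^{2-2n}\,|Z'|^2 . \label{JJ}
\end{equation}
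So at each point the current is either parallel to $\lambda^\mu$ or spacelike. The first alternative singles out the constitutive law
\begin{equation}
E^{-1/2}=\gamma\,\Pi^{-1/n}+\beta, \label{law}
\end{equation}
where $\gamma>0$ and $\beta$ are constants. For $\beta=0$ this is conformal electrodynamics, $L\propto E^{D/2}$ \cite{hm}. For $\beta>0$ it is the regularized conformal theory \cite{kst}, in which $E<\beta^{-2}$.

{\bf Proposition 4}. The current is nowhere spacelike if and only if one of the following holds. In cases (b) and (c), $F=dH\wedge du$ and $M(u)$ is arbitrary.

(a) The functions $Q$ and $m$ do not depend on the angles. Then $\xi=Z=0$, and the Lagrangian is arbitrary.

(b) The law (\ref{law}) holds with $\beta=0$, $Q=Q(u)$, and
\begin{equation}
H=c-\frac er,\qquad m=N-\frac{nQe}{(n+2)\,r},\qquad N=M+nQc,\qquad e=\frac{Q^{2/n}}{\gamma^2},
\end{equation}
where $c(u,y)$ is arbitrary. Then $Z=Q\nabla c/e$ and
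\begin{equation}
r^n\rho=-\dot N+(n+1)aN-\frac Qe|\nabla c|^2-\frac{je}{r}. \label{rhob}
\end{equation}

(c) The law (\ref{law}) holds with $\beta\ne0$, and
\begin{equation}
H=\frac{\alpha\,r}{\beta^2(r+\alpha)},\qquad \alpha=\frac\beta\gamma\,Q^{1/n},\qquad
m=M+m_0,\qquad m_0=\int_0^QH\,dQ , \label{solc}
\end{equation}
where the integral is taken at fixed $r$. Here $Q(u,y)$ is arbitrary and $r+\alpha>0$. Then $Z=\nabla Q/(n\alpha)$ and
\begin{equation}
r^n\rho=-\dot M+(n+1)aM-\frac{\Delta Q}{n\beta^2}+jH . \label{rhoc}
\end{equation}

{\bf Proof}. By (\ref{JJ}) the condition is $Z'=0$. Assume that it holds. Since $E$ is a function of $Q/r^n$, we have $\nabla E=-rE'\,\nabla Q/(nQ)$. Inserting $\xi=r^2EZ/Q$ into $\xi'=\nabla E$ gives $-rE'\,\nabla Q=n(r^2E)'Z$. In terms of $Y=E^{-1/2}$, which satisfies $Y'>0$, this is
\begin{equation}
Y'\,\nabla Q=n\,(Y-rY')\,Z . \label{key}
\end{equation}
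If $Z$ vanishes identically, then $\nabla Q=0$ and $\xi=0$, and (\ref{xi}) gives $\nabla m=0$. This is case (a).

Otherwise choose a point $(u,y)$ where $Z\ne0$. Neither $Z$ nor $\nabla Q$ depends on $r$, so (\ref{key}) shows that $Y/Y'-r$ is constant along this ray. Hence $Y$ is an affine function of $r=(Q/\Pi)^{1/n}$ with positive slope. This proves (\ref{law}) on an interval of values of $E$, and by analyticity for all of them. Thus $Y=\gamma Q^{-1/n}r+\beta$ on every ray, and (\ref{key}) becomes
\[
\gamma\,Q^{-1/n}\,\nabla Q=n\beta Z .
\]

If $\beta=0$, then $Q=Q(u)$, $E=e/r^2$ and ${\cal U}=nE\Pi/(n+2)$. Proposition 3, with $r_*$ moved to infinity, gives the fields in (b). For these $Z=Q\nabla c/e$ is independent of $r$ whatever $c$ is. Substitution in (\ref{r3}) gives (\ref{rhob}).

If $\beta\ne0$, then $Z=\nabla Q/(n\alpha)=Q\nabla\alpha/\alpha^2$, and
\[
E=\frac{\alpha^2}{\beta^2(r+\alpha)^2}=H',\qquad
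\xi=\frac{r^2\,\nabla\alpha}{\beta^2(r+\alpha)^2}=\nabla H .
\]
The function $m_0$ satisfies
\[
m_0'=\int_0^QE\,dQ=r^n{\cal U},\qquad \nabla(m_0-rm_0')=(H-rE)\nabla Q=nQ\xi .
\]
Hence (\ref{r2}) holds exactly when $m-m_0$ depends only on $u$. This proves that the fields in (c) are necessary and sufficient.

It remains to compute $\rho$ in case (c). Under $r\to tr$, $Q\to t^nQ$ the function $m_0$ is multiplied by $t^{n+1}$, so $(n+1)m_0-rm_0'=nQH$. Also $\nabla m_0=n\alpha HZ$ and $r^{n-2}\chi|\xi|^2=Z\cdot\nabla H$. The terms in (\ref{r3}) which do not contain $M$ are therefore
\[
H(-\dot Q+naQ)-{\rm div}\Big(\frac{\alpha H}{r}Z\Big)-Z\cdot\nabla H
=jH-{\rm div}\Big[\frac{r+\alpha}{r}\,HZ\Big].
\]
The vector in the last bracket is $\alpha Z/\beta^2=\nabla Q/(n\beta^2)$, which gives (\ref{rhoc}). $\Box$

{\bf Remark 2}. The law (\ref{law}) gives $\Pi\simeq\gamma^nE^{n/2}$ for weak fields, so it has a Maxwell limit only for $D=4$. The Born-Infeld law $E^{-1/2}=(\Pi^{-2}+b_0^{-2})^{1/4}$ is not of this form in any dimension. Hence, apart from the four dimensional Maxwell case, every charged solution in Remark 1 whose mass depends on the angles has a spacelike current somewhere. For Maxwell's theory this agrees with the term $(4-D)c_{,\mu}/R$ in the current listed in \cite{gur1}.

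{\bf Remark 3}. For $D=4$ the selection of (\ref{law}) is the analogue, with null dust, of Tahamtan's result \cite{tah}. The extension of RegMax to other dimensions is not unique, as noted in \cite{kst}. Proposition 4 derives the extension chosen there from the field equations.

\section{\label{sect4} Source-Free Solutions for an Arbitrary Curve}

We now require $J^\mu=0$ throughout the domain, so that the dust is neutral. This adds the equation $j=0$ to Proposition 4.

{\bf Proposition 5}. The solutions with $J^\mu=0$ are the following.

(a) The curve $C$ is a straight line, $Q$ is constant and $m$ does not depend on the angles.

(b) The theory is conformal, $C$ is arbitrary, $Q$ is constant and $c=ea$. The potential $H\,du$ is gauge equivalent to $e\,v_\mu dx^\mu/r$, and
\begin{equation}
r^n\rho=-\dot M+(n+1)aM+Qe\,\big[(n+1)^2a^2+n\,\ddot v\cdot k-|\dot v|^2\big]. \label{rhob0}
\end{equation}

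(c) The law (\ref{law}) holds with $\beta\ne0$, $C$ is arbitrary, and the fields are (\ref{solc}) with
\begin{equation}
\dot Q=naQ+\frac{\gamma}{n\beta}\,{\rm div}\big(Q^{-1/n}\,\nabla Q\big). \label{fd}
\end{equation}

If in addition $\rho=0$, then $C$ is a straight line and the solution is spherically symmetric and independent of $u$.

{\bf Proof}. In case (a) of Proposition 4, $j=0$ means $\dot Q=naQ$. As $Q=Q(u)$ and $a$ has zero mean on the sphere, both $\dot Q$ and $a$ vanish.

In case (b) the equation is $\dot Q=naQ+Q\Delta c/e$. Integration over the sphere gives $\dot Q=0$. Then $c=ea$ up to a function of $u$, which is absorbed in $M$. The gauge equivalence follows from $v_\mu dx^\mu=(ra-1)du-dr$, and (\ref{rhob0}) follows from (\ref{rhob}) and (\ref{kin}). In case (c), $j=0$ is (\ref{fd}).

Now let $\rho=0$. In case (a), equation (\ref{r3}) gives $\dot m=0$. Since $W$ is a non-constant polynomial, the continuous root $\psi$ also depends only on $r$. In case (b), the only second spherical harmonic in (\ref{rhob0}) comes from $a^2$. Hence $\dot v=0$, and we are back in case (a).

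In case (c), equation (\ref{rhoc}) shows that $Q$ is a constant plus a first harmonic. Thus $Q=-b(u)\cdot k=Q_0+Q_1\cos\theta$ with $Q_0>|Q_1|$, where $\theta$ is a suitable polar angle at the given time. By (\ref{kin}), $\dot Q-naQ$ is a polynomial in $\hat k$. Let $\Phi(Q)$ be a primitive of $Q^{-1/n}$. Equation (\ref{fd}) says that $\Delta\Phi$ is a finite sum of harmonics, and then so is $\Phi$. On a great circle through the poles, $\Phi_\theta$ is therefore a trigonometric polynomial, and it satisfies
\[
(Q_0+Q_1\cos\theta)\,(\Phi_\theta)^n=(-Q_1\sin\theta)^n .
\]
If $Q_1\ne0$, this identity of entire functions fails at a complex $\theta$ with $\cos\theta=-Q_0/Q_1$. Hence $Q_1=0$, and we are again in case (a). $\Box$

{\bf Remark 4}. For $D\ne4$ no theory with a Maxwell limit has an accelerated source-free solution in this class. In Remark 4 of \cite{gur1} it was conjectured that the higher dimensional Li\'enard-Wiechert fields cannot be reproduced within the Kerr-Schild ansatz. Proposition 5 confirms this for all metrics (\ref{met}) and all electric fields. Case (b) with $D=4$ is the Bonnor-Vaidya solution \cite{bv}.

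Equation (\ref{fd}) is nonlinear, but it has an explicit solution for every curve.

{\bf Proposition 6}. Let $\alpha_0$ be a constant with the sign of $\beta$, and let $T(u)$ be a future-directed unit timelike vector satisfying
\begin{equation}
\alpha_0\,\dot T=v+(T\cdot v)\,T . \label{ode}
\end{equation}
Then
\begin{equation}
\alpha=-\frac{\alpha_0}{T\cdot k} \label{exp}
\end{equation}
gives a solution of (\ref{fd}). The curve $\tilde z=z-\alpha_0T$ has unit tangent $T$, and the potential is
\begin{equation}
A_\mu=H\lambda_\mu=\frac{\alpha_0}{\beta^2}\,\frac{x_\mu-z_\mu}{T\cdot(x-\tilde z)}, \label{lw}
\end{equation}
with $z$, $\tilde z$ and $T$ evaluated at the retarded time $u$. For any initial value, $T$ exists for all later times if $\beta>0$, and for all earlier times if $\beta<0$.

Conversely, let $\tilde z$ be any future-directed timelike curve with unit tangent $T$ and proper acceleration less than $1/|\alpha_0|$. Then $z=\tilde z+\alpha_0T$ is timelike and (\ref{ode}) holds.

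{\bf Proof}. In terms of $\alpha$, equation (\ref{fd}) is $(\alpha^n)\dot{}=na\,\alpha^n+{\rm div}(\alpha^{n-2}\nabla\alpha)$. For $w=1/\alpha$ this becomes
\[
\dot w+aw=\frac1n\,w\,\Delta w-|\nabla w|^2 .
\]
Put $w=-b\cdot k$. By (\ref{kin}) the terms quadratic in $w$ cancel, and the equation reads $-\dot b\cdot k=w\,b\cdot v-b\cdot b$. Since $v\cdot k=-1$, it holds when $\dot b=(b\cdot v)b-(b\cdot b)v$. For $b=T/\alpha_0$ this is (\ref{ode}).

Equation (\ref{ode}) also says that $d\tilde z/du=-(T\cdot v)T$. Formula (\ref{lw}) follows from $r\,du=-(x-z)\cdot dx$ and $T\cdot(x-\tilde z)=-\alpha_0(r+\alpha)/\alpha$.

The flow (\ref{ode}) preserves the condition $T\cdot T=-1$. Let $\cosh\vartheta=-T\cdot v$ with $\vartheta\ge0$. Then
\[
\frac{d}{du}\cosh\vartheta=-\frac{\sinh^2\vartheta}{\alpha_0}-T\cdot\dot v,\qquad |T\cdot\dot v|\le|\dot v|\sinh\vartheta .
\]
The function $\vartheta$ is locally Lipschitz, and almost everywhere
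\begin{equation}
\Big|\dot\vartheta+\frac{\sinh\vartheta}{\alpha_0}\Big|\le|\dot v| . \label{rap}
\end{equation}
This excludes a blow-up in the stated direction of time.

For the converse let $s$ be the proper time of $\tilde z$. The vector $dz/ds=T+\alpha_0\,dT/ds$ has squared norm $-1+\alpha_0^2|dT/ds|^2<0$. Then $v=\dot s\,T+\alpha_0\dot T$ and $T\cdot v=-\dot s$, which gives (\ref{ode}). $\Box$

{\bf Remark 5}. The curve $\tilde z$ is a tractrix of $C$. If it is taken as the free datum, no differential equation remains to be solved. For uniformly accelerated motion one solution is
\[
\alpha=\frac{\alpha_0}{\sqrt{1+\alpha_0^2|\dot v|^2}-\alpha_0a}.
\]
For $a=0$, $\beta>0$ and $n\ge2$, equation (\ref{fd}) is the fast diffusion equation on $S^n$ with exponent $1-1/n$. Solutions of the form (\ref{exp}) for that equation are known from the study of the Sobolev inequality \cite{del}. Proposition 6 extends them to arbitrary acceleration.

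{\bf Remark 6}. The expressions (\ref{cur}) do not contain $V$. Hence (\ref{lw}) is also an exact source-free solution of the nonlinear electromagnetic equations in flat space-time. For $\beta>0$ it describes an arbitrarily moving point charge whose field obeys $E<\beta^{-2}$.

\section{\label{sect5} Late Times and the Straight Line Limit}

Let $\beta>0$, and let (\ref{law}) hold for $0<E<\beta^{-2}$. Equation (\ref{fd}) is then forward parabolic, and the fields (\ref{solc}) are defined for all $r>0$. We assume that $W$ maps some interval diffeomorphically onto $(0,\infty)$, and we take $\psi$ in that interval, so that every $m>0$ defines a smooth metric. This assumption holds in Einstein's theory for every $\Lambda$. It holds in Lovelock's theory if, for example, $\Lambda\ge0$ and $\zeta_s\ge0$ for $s\ge2$.

{\bf Proposition 7}. Let $C$ be defined for $u\ge0$, and let $\dot v$ and each of its Fermi-Walker derivatives be bounded.

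(i) Every smooth positive function $Q(0,y)$ has a unique smooth positive evolution under (\ref{fd}) for all $u\ge0$. The total charge $\int Q\,d{\rm vol}_h$ is conserved.

(ii) Let $\tilde Q$ be the solution (\ref{exp}) with the same total charge and $T(0)=v(0)$. Then $Q-\tilde Q$ and all its angular derivatives decay exponentially as $u\to\infty$.

(iii) Suppose also that $\int_0^\infty|\dot v|\,du<\infty$, and let $M_\infty>0$. Then there is a function $M(u)\ge M_\infty$ for which $J^\mu=0$ and $\rho\ge0$ for all $u\ge0$ and $r>0$. As $u\to\infty$ the solution tends to the static spherically symmetric solution with $M=M_\infty$ and the same total charge, uniformly on compact intervals of $r$.

{\bf Proof}. We use the components of $\hat k$ in a Fermi-Walker frame as coordinates on a fixed unit sphere. At constant $y$ the Fermi-Walker derivative of $\hat k$ is $-\dot v-a\hat k=\nabla a$. Thus the dot becomes $\partial_u+\nabla a\cdot\nabla$. Since $\Delta a=-na$, the function $q=\alpha^n$, which is a constant multiple of $Q$, satisfies
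\begin{equation}
\partial_uq={\rm div}\Big(\frac1n\,q^{-1/n}\nabla q-q\,\nabla a\Big). \label{fp}
\end{equation}
This conserves $\int q$. All derivatives of $a$ are bounded.

We use the following standard facts about parabolic equations on a closed manifold \cite{lsu,lie}. Smooth positive data for (\ref{fp}) have a unique smooth positive solution for a short time, and positive solutions obey the comparison principle. While a solution stays in a fixed compact subinterval of $(0,\infty)$, the equation is uniformly parabolic. The De Giorgi-Nash-Moser and Schauder estimates then bound every derivative uniformly in $u$, and the solution can be continued.

(i) Consider a solution (\ref{exp}) with $T(0)=v(0)$. It has $\alpha=\alpha_0$ at $u=0$. By (\ref{rap}), at all later times
\[
\sinh\vartheta\le\alpha_0\sup|\dot v|,\qquad \alpha_0\exp(-\vartheta)\le\alpha\le\alpha_0\exp\vartheta .
\]
Take for $\alpha_0$ the minimum and the maximum of the given initial function $\alpha(0,y)$. The two explicit solutions bound $q$ from below and from above, so $q$ stays in a fixed compact subinterval of $(0,\infty)$. This proves (i), with uniform bounds on all derivatives.

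(ii) The difference $\phi=q-\tilde q$ has zero integral and satisfies the linear equation
\[
\partial_u\phi=\Delta(\kappa\phi)-{\rm div}(\phi\nabla a),\qquad
\kappa=\frac1n\int_0^1[\,tq+(1-t)\tilde q\,]^{-1/n}\,dt .
\]
Here $\kappa$ is bounded above and below by positive constants and has bounded derivatives. The equation preserves integrals and positivity. By the parabolic Harnack inequality \cite{lie}, a non-negative solution $\varphi$ on $[u,u+1]$ obeys
\[
\min\varphi(u+1)\ge\delta\max\varphi(u+\tfrac12)\ge\delta\,\bar\varphi ,
\]
where $\bar\varphi$ is its mean and $\delta\in(0,1)$ does not depend on $u$.

Let $\varphi_\pm$ be the solutions whose values at time $u$ are the positive and negative parts of $\phi(u)$. They have the same mean $\bar\varphi$. At time $u+1$ we can write $\phi=(\varphi_+-\delta\bar\varphi)-(\varphi_--\delta\bar\varphi)$, where both brackets are non-negative. Hence
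\[
\|\phi(u+1)\|_{L^1}\le(1-\delta)\,\|\phi(u)\|_{L^1}.
\]
Interpolation between this decay and the uniform bounds on the derivatives proves (ii).

(iii) For $\tilde Q$, the inequality (\ref{rap}) gives $\int_0^\infty\sinh\vartheta\,du\le\alpha_0\int_0^\infty|\dot v|\,du$. The functions $\vartheta$ and $|\dot v|$ are integrable and uniformly Lipschitz, so they tend to zero. From (\ref{exp}), $|\Delta\tilde Q|$ is bounded by a constant times $\sinh\vartheta$. Together with (ii), this shows that $Q$ tends to a constant, and that $\max|\Delta Q|$ is integrable in $u$ and tends to zero.

Choose smooth integrable functions $s_1(u)\ge(n+1)|\dot v|$ and $s_2(u)\ge\max|\Delta Q|/(n\beta^2)$ which tend to zero, and put
\[
M(u)=M_\infty\exp\Big(\int_u^\infty s_1\Big)+\int_u^\infty s_2(t)\exp\Big(\int_u^ts_1\Big)\,dt .
\]
Then $M\ge M_\infty$, $M\to M_\infty$ and $\dot M=-s_1M-s_2$. Since $|a|\le|\dot v|$, equation (\ref{rhoc}) with $j=0$ gives
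\[
r^n\rho=[\,s_1+(n+1)a\,]M+s_2-\frac{\Delta Q}{n\beta^2}\ge0 .
\]
Moreover $m=M+m_0>0$, so the metric exists for all $r>0$. In the present coordinates its angular part is $r^2|d\hat k-\nabla a\,du|^2$. The stated limit follows from the convergence of $Q$, $\nabla Q$ and $M$, and from $a\to0$, $\nabla a\to0$. $\Box$

{\bf Remark 7}. In a suitable orthonormal frame the electromagnetic stress tensor is ${\rm diag}({\cal U},-{\cal U},L,\dots,L)$ with ${\cal U},L>0$. The solutions in (iii) therefore satisfy the weak energy condition. If $C$ is straight and $Q(0,y)$ is not constant, their mass depends on the angles, as in the straight line limit of \cite{gur3}. Here no current is needed to support the anisotropy, and it decays exponentially.

\section{\label{concl} Conclusion}

We have solved the charged accelerated Kerr-Schild problem of \cite{gur3} for timelike curves in every dimension, for Lovelock gravity and for a general one-invariant electrodynamics. In $D=4$ we assumed that the radial magnetic field vanishes. An angle-dependent mass requires a spacelike current unless the constitutive law is (\ref{law}). The same law is the only one which allows the charge to accelerate with no current around it, and in no theory can it accelerate without both the current and the dust. In the regularized conformal theory the source-free solutions contain one free function on the sphere, besides the curve and the mass function. For curves whose acceleration and its derivatives are bounded, they exist for all later times and their electromagnetic field approaches the explicit field (\ref{lw}).

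\end{document}
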